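\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\len}{length}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bL}{\overline{\mathbb{L}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\ulP}{\underline{\mathcal{P}}}
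\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vom}{\vec{\omega}}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant flags and weighted projective lines]{Invariant flags and weighted projective lines\\ with any number of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G50, 13C14, 16G60, 20K27}

\begin{abstract}
Kussin, Lenzing and Meltzer obtained the graded invariant subspaces of nilpotent operators from vector bundles of weight type $(2,3,r)$ by factoring out certain line bundles. Chen, Dong and Ruan extended this to all weight triples. We allow any number of weights, any dimension, and regular local base rings, including those of mixed characteristic. The line bundles to be factored out are specified by a simplicial complex, and we determine exactly for which complexes the theorem holds. For weighted projective lines these are the forests, and a star yields a category of invariant flags for two commuting nilpotent operators.

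As an application, we classify modules with two flags of submodules over any commutative uniserial ring of finite length, provided that the attached Euler characteristic is non-negative. If it is negative, we construct invariant flags that admit no grading.
\end{abstract}
\maketitle

\section{Introduction and main results}

Birkhoff's problem~\cite{Bi} of classifying subgroups of finite abelian groups has a linear counterpart, the classification of invariant subspaces of nilpotent operators. Ringel and Schmidmeier~\cite{RS} solved the latter for nilpotency degree $r\leq 6$ by passing to a category $\tilde\Ss(r)$ of graded objects. Kussin, Lenzing and Meltzer~\cite{KLM} then found a geometric source for this category. They divided the line bundles on the weighted projective line $\XX$ of type $(2,3,r)$ into \emph{fading} and \emph{persistent} ones, and proved that $\vect\XX$ modulo the fading line bundles is a Frobenius category equivalent to $\tilde\Ss(r)$.

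The strongest extension known to us is due to Chen, Dong and Ruan~\cite{CDR}. They treat all weight triples $(p,q,r)$, where two invariant flags take the place of the invariant subspace. Their proof, which applies to more general graded rings, uses a double cokernel functor on multifold matrix factorizations. With four or more weights the coordinate ring of $\XX$ is no longer a hypersurface. We give a different argument, based on a functorial resolution by fading line bundles. It works for any number of weights and in any dimension, and its hypotheses turn out to be necessary.

Let $C$ be either a polynomial ring over a field $k$, graded by $G=\ZZ$ with variables of positive degree, or a regular local ring with residue field $k$, graded by $G=0$. Let $\mm$ be its graded maximal ideal. Fix non-zero homogeneous elements $f_1,\dots,f_n\in\mm$ and weights $p_1,\dots,p_n\geq2$. The ring
\[
R=C[x_1,\dots,x_n]/(x_1^{p_1}-f_1,\dots,x_n^{p_n}-f_n)
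\]
is graded by the abelian group $\LL$ obtained from $G$ by adjoining elements $\vx_i=\deg x_i$ with $p_i\vx_i=\deg f_i$. Each $a\in\LL$ has a unique normal form $a=\sum a_i\vx_i+g$ with $0\leq a_i<p_i$ and $g\in G$. We put $\supp a=\{i\mid a_i\neq0\}$.

Let $\CM^\LL R$ be the category of graded maximal Cohen--Macaulay modules, and let $\Ll$ be the system of \emph{line bundles} $R(a)$. For a weighted projective line with coordinate ring $R$, the category $\CM^\LL R$ is $\vect\XX$ with the exact structure used in~\cite{KLM}.

Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$. We require $\emptyset\in\Delta$, but singletons need not be faces. We call $a$ and $R(a)$ \emph{fading} if $\supp a\in\Delta$, and \emph{persistent} otherwise. Let $\Ff$ be the system of fading line bundles, $[\Ff]$ the ideal of morphisms factoring through $\add\Ff$, and $\ulP=\Ll/[\Ff]$. Following~\cite{KLM} we consider
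\[
\Phi\colon\CM^\LL R\longrightarrow\mmod\ulP,\qquad E\mapsto\Hom(-,E)/[\Ff](-,E).
\]
Write $\Delta|_I$ for the complex of faces contained in $I$, and $\kappa(\pp)$ for the residue field at a prime $\pp$. We call $\Delta$ \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(A1)] For each $\sigma\in\Delta$ the $f_i$ with $i\in\sigma$ are linearly independent in $\mm/\mm^2$.
\item[(A2)] If $I\neq\emptyset$ and the prime $\pp\subset C$ contains all $f_i$ with $i\in I$, then $\tilde H_j(\Delta|_I;\kappa(\pp))=0$ for $j\geq\hgt\pp-1$.
\end{enumerate}

\begin{ThmA}
The following statements are equivalent.
\begin{enumerate}
\item The complex $\Delta$ is admissible.
\item Short exact sequences of $\CM^\LL R$ become kernel-cokernel pairs in the factor category $\CM^\LL R/[\Ff]$.
\item The functor $\Phi$ is exact and induces an equivalence from $\CM^\LL R/[\Ff]$ to the category $\Gproj\ulP$ of Gorenstein projective $\ulP$-modules.
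\end{enumerate}
In this case the sequences in \textup{(2)} make $\CM^\LL R/[\Ff]$ a Frobenius category whose indecomposable projectives are the persistent line bundles. The equivalence in \textup{(3)} preserves and reflects exactness, and induces a triangle equivalence $\underline{\CM}^\LL R\simeq\underline{\Gproj}\,\ulP$.
\end{ThmA}

We also describe $\Gproj\ulP$ by explicit monomorphism conditions (Definition~\ref{def:monic} and Proposition~\ref{prop:dense}). For the Geigle--Lenzing complete intersections of~\cite{HIMO} the criterion takes a simple form.

\begin{CorB}
Let $C=k[T_0,\dots,T_d]$ be standard graded, and let the $f_i$ be linear forms, any $d+1$ or fewer of which are independent. Then $\Delta$ is admissible if and only if $\dim\Delta\leq d$ and $\tilde H_d(\Delta;k)=0$. For a weighted projective line this says that $\Delta$ is a forest.

If moreover $\Delta$ contains all sets with at most $d$ elements, then $\mmod\ulP$ is the category of finite dimensional graded modules over a finite dimensional Iwanaga--Gorenstein algebra.
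\end{CorB}

A weighted projective line with $n\geq2$ weights thus has $n^{n-2}$ maximal choices, one for each spanning tree. The theorems of~\cite{KLM} (up to a twist) and~\cite[Theorem~A]{CDR} belong to the tree on three vertices. Sets of line bundles that are not defined by a condition on supports are not classified here.

To return to linear algebra, assume $\dim C=2$ and $n\geq2$. Let $\Nn$ be the category of graded $C$-modules $V$ of finite length with $n$ flags of graded submodules
\begin{equation}\label{eq:flags}
f_iV\subseteq U_i^0\subseteq U_i^1\subseteq\dots\subseteq U_i^{p_i-1}=V,
\qquad \bigcap_{j\neq i}U_j^0=0\qquad(1\leq i\leq n).
\end{equation}
Morphisms are graded $C$-linear maps respecting the flags, and exactness is tested on all intersections $\bigcap_iU_i^{a_i}$.

\begin{ThmC}
Assume that $\dim C=2$, $n\geq2$, and that the $f_i$ are pairwise coprime and not in $\mm^2$. Let $\Delta$ consist of $n$ isolated vertices. Then $\Phi$ induces an equivalence of Frobenius categories $\CM^\LL R/[\Ff]\simeq\Nn$.

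In particular, let $\XX$ be the weighted projective line with weights $p_1,\dots,p_n,r$ at distinct points $\lambda_1,\dots,\lambda_n,\infty$, where $\lambda_i\in k$. Let $\Ff$ consist of all $\Oo(j\vx_i+l\vx_{n+1})$ with $i\leq n$ and $j,l\in\ZZ$. Then $\vect\XX/[\Ff]$ is equivalent to the category of finite dimensional graded vector spaces with commuting operators $z,u$ of degrees $1,r$ and invariant flags~\eqref{eq:flags}, where $f_i=u-\lambda_iz^r$.
\end{ThmC}

For $n=2$ the conditions force $U_1^0=U_2^0=0$, so that $V$ is a module over $C/(f_1,f_2)$ with two arbitrary flags. For a commutative uniserial ring $\Lambda$ of finite length, let $\Ss_{p,q}(\Lambda)$ be the category of finitely generated $\Lambda$-modules with a chain of $p-2$ and a chain of $q-2$ submodules. Let $\tilde\Ss_{p,q}(r)$ be its graded analogue for $k[z]/(z^r)$. Theorem~C realizes both categories by Cohen--Macaulay modules, and this allows us to compare them. The \emph{type} of a $\Lambda$-module is the partition formed by the lengths of its indecomposable summands.

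\begin{ThmD}
Let $p,q,r\geq2$, let $k$ be a field, and put $\chi=1/p+1/q+1/r-1$.
\begin{enumerate}
\item Assume $\chi\geq0$, and let $\Lambda$ be any commutative uniserial ring of length $r$ with residue field $k$. There is a bijection $V\mapsto\gr V$ from the isomorphism classes of indecomposables of $\Ss_{p,q}(\Lambda)$ to those of $\tilde\Ss_{p,q}(r)$ up to shift, hence to the $\ZZ\vx_3$-orbits of non-fading indecomposable bundles on $\XX(p,q,r)$. It preserves the types of $V$, $U$ and $V/U$ for each member $U$ of either flag, and
\[
\len\Hom(V,V')=\sum_{j\in\ZZ}\dim_k\Hom(\gr V,(\gr V')(j)).
\]
\item The forgetful functor $\tilde\Ss_{p,q}(r)\to\Ss_{p,q}(k[z]/(z^r))$ is dense if and only if $\chi\geq0$.
\end{enumerate}
\end{ThmD}

For $(p,q)=(2,3)$ the independence of the ring in (1) is Schlegel's recent, computer-assisted solution of Birkhoff's problem~\cite{Sch}. Earlier results are in~\cite{RW} for $r\leq5$, and in~\cite{GKKP} for one flag and $r\leq3$. Our proof needs no computation. It also covers, for a prime $\ell$, chains of two subgroups in abelian groups of exponent $\ell^4$ and pairs of subgroups in abelian groups of exponent $\ell^3$. For $(p,q)=(2,3)$ the density in (2) is due to~\cite{RS}, while its failure for $r\geq7$ is recorded as a conjecture in~\cite[Section~5]{KLM}. We do not know whether this special case has been settled in the meantime.

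Several ideas come from elsewhere. Abstract criteria for Frobenius quotients are found in~\cite{Ch1,DI,CDR}, and the homological mechanism of Section~\ref{sect:proofs} is close to~\cite{Ch2}. For $n=1$ and $\Delta=\{\emptyset\}$, the functor $\Phi$ is the multifold version of Eisenbud's cokernel functor; see~\cite{Ei,FS,CDR}. We claim no novelty for this case, or for $n=2$ in Theorem~C. The proof of Theorem~D uses Langton's modifications~\cite{La} in the manner of Chen and Sun~\cite{CS}, and is in the spirit of Kahn's work~\cite{Ka} on elliptic singularities.

Section~\ref{sect:basics} lists the facts that we quote. Section~\ref{sect:res} constructs the resolution and introduces monic modules. Theorems~A and~C and Corollary~B are proved in Section~\ref{sect:proofs}. Section~\ref{sect:appl} contains examples and the proof of Theorem~D.

\section{Definitions and basic properties}\label{sect:basics}

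Modules are finitely generated and graded, and morphisms have degree zero. Put $m=\dim C$ and $\BB=\{\sum a_i\vx_i\mid0\leq a_i<p_i\}$. An $R$-module $M$ is the direct sum of the $C$-modules $M\langle a\rangle=\bigoplus_{g\in G}M_{a+g}$ with $a\in\BB$. It is Cohen--Macaulay (always meaning maximal, or zero) precisely if it is free over $C$.

The ring $R$ is free over $C$ with basis $\prod x_i^{a_i}$, $a\in\BB$. It is a complete intersection of dimension $m$, and all its homogeneous non-units lie in the maximal ideal $(\mm,x_1,\dots,x_n)$. Hence Nakayama's lemma, minimal free resolutions and the Auslander--Buchsbaum formula are available for graded modules. As $R$ is Gorenstein, we have the following standard facts; see~\cite{AB}.
\begin{enumerate}
\item[(F1)] The category $\CM^\LL R$ is Frobenius with projectives $\add\Ll$, and it contains all $m$-th syzygies.
\item[(F2)] If $E$ is Cohen--Macaulay and $\pd Y<\infty$, then $\Ext^i(E,Y)=0$ for $i>0$.
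\item[(F3)] Each module $M$ admits an exact sequence $0\to M\to Y\to E\to0$ with $\pd Y<\infty$ and $E$ Cohen--Macaulay.
\end{enumerate}

Since $M_a=\Hom(R(-a),M)$, we identify $\mmod\ulP$ with the Serre subcategory of $R$-modules that vanish in all fading degrees. For any $R$-module $M$, let $\Theta M$ be the submodule generated by the elements of fading degree. Then $\Phi M=M/\Theta M$ extends $\Phi$ to all $R$-modules, and this functor is left adjoint to the inclusion of $\mmod\ulP$.

A minimal system of generators of $M\in\mmod\ulP$ gives a projective cover $\Phi P\to M$, where $P$ is a sum of persistent line bundles. In particular, the projective $\ulP$-modules are these $\Phi P$. A $\ulP$-module is \emph{Gorenstein projective} if it is a module of cycles in an exact complex of projectives which stays exact under $\Hom(-,\Phi P)$ for all $P$. Such modules are closed under extensions and form a Frobenius category with the $\Phi P$ as projectives. Those of finite projective dimension are projective.

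For $I\subseteq[n]$ and elements $y_i$ of a commutative ring, put $y^I=\prod_{i\in I}y_i$ and
\[
\fa_I(y)=(y^{I\setminus\sigma}\mid\sigma\in\Delta).
\]
This is the unit ideal if $I\in\Delta$. If $I\notin\Delta$ and $\kappa[y]=\kappa[y_i\mid i\in I]$ is a polynomial ring over a field, it is the Alexander dual of the Stanley--Reisner ideal of $\Delta|_I$. The formulas of Hochster and Terai~\cite[Corollaries 1.40 and 5.12, Theorem 5.59]{MS} then give
\begin{gather}
\Tor_{j+2}^{\kappa[y]}(\kappa[y]/\fa_I(y),\kappa)_{(1,\dots,1)}\cong\tilde H_j(\Delta|_I;\kappa),\label{eq:hochster}\\
\pd\kappa[y]/\fa_I(y)=\max\{j+2\mid\tilde H_j(\Delta|_{I'};\kappa)\neq0\text{ for some }\emptyset\neq I'\subseteq I\}.\label{eq:terai}
\end{gather}

A complex in non-negative degrees is called \emph{acyclic} if its homology vanishes in positive degrees. We use the acyclicity lemma~\cite{PS}: over a noetherian local ring of depth $h$, a complex $0\to F_h\to\dots\to F_0$ of finitely generated free modules is acyclic if its homology in positive degrees has finite length.

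\section{Fading resolutions and monic modules}\label{sect:res}

For $\sigma\subseteq[n]$ let $R_\sigma=C[x_i\mid i\in\sigma]\subseteq R$. For an $R$-module $M$ put
\[
M|_\sigma=\bigoplus_{\supp a\subseteq\sigma}M_a,\qquad M^\sigma=R\otimes_{R_\sigma}M|_\sigma.
\]
As $R$ is free over $R_\sigma$, the functor $M\mapsto M^\sigma$ is exact. For $\sigma\subseteq\tau$ there are natural maps $M^\sigma\to M^\tau\to M$. For $a\in\BB$ the map $M^\sigma\langle a\rangle\to M\langle a\rangle$ is
\begin{equation}\label{eq:component}
\prod_{i\notin\sigma}x_i^{a_i}\colon\ M\Bigl\langle\sum_{i\in\sigma}a_i\vx_i\Bigr\rangle\longrightarrow M\langle a\rangle.
\end{equation}
We define a complex $\Psi M$ by
\[
\Psi_0M=M,\qquad\Psi_jM=\bigoplus_{\sigma_1\subsetneq\dots\subsetneq\sigma_j\text{ in }\Delta}M^{\sigma_1}\quad(j\geq1),
\]
where the empty face is allowed in a chain. The differential is the alternating sum of the deletions of one member of the chain. Deleting $\sigma_1$ acts by $M^{\sigma_1}\to M^{\sigma_2}$, or by $M^{\sigma_1}\to M$ if $j=1$. The other deletions act by the identity.

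The functor $\Psi$ is exact, and $\Psi_j=0$ for $j>n+1$. The image of $\Psi_1M\to M$ is $\Theta M$, so $H_0\Psi=\Phi$.

\begin{lemma}\label{lem:free}
If \textup{(A2)} holds, then $\Psi P$ is acyclic for each free module $P$.
\end{lemma}

\begin{proof}
We may assume $P=R(-b)$ with $b\in\BB$. Fix $a\in\BB$ and put $I=\{i\mid0<b_i\leq a_i\}$. Source and target of~\eqref{eq:component} are free of rank one over $C$. In the monomial bases the map is multiplication by $f^{I\setminus\sigma}$, since for $i\notin\sigma$ the exponent of $x_i$ reaches $p_i$ exactly if $i\in I$. Thus $(\Psi P)\langle a\rangle$ is the complex $D_I(f)$ with $C$ in degree $0$ and $\bigoplus f^{I\setminus\sigma_1}C$ in degree $j\geq1$, whose differential is built from inclusions of ideals.

Form the same complex $D_I(y)$ over the polynomial ring $\ZZ[y_i\mid i\in I]$, so that $D_I(f)=D_I(y)\otimes_{\ZZ[y]}C$. Its component of multidegree $\alpha$ is the augmented chain complex of the poset
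\[
\{\sigma\in\Delta\mid\sigma\text{ contains all }i\in I\text{ with }\alpha_i=0\}.
\]
This poset is empty if $y^\alpha\notin\fa_I(y)$, and has a least element otherwise. Hence $D_I(y)\otimes_\ZZ\kappa$ is a free resolution of $\kappa[y]/\fa_I(y)$ for every field $\kappa$.

Suppose that $\bigoplus_{j>0}H_jD_I(f)\neq0$, and let $\pp$ be a minimal prime of its support. Put $I'=\{i\in I\mid f_i\in\pp\}$ and $\kappa=\kappa(\pp)$. Then $D_I(f)_\pp=D_{I'}(f)_\pp$, and
\[
H_j(D_{I'}(f)\otimes_C\kappa)=\Tor_j^{\kappa[y]}(\kappa[y]/\fa_{I'}(y),\kappa).
\]
By~\eqref{eq:terai} and (A2) this vanishes for $j>\hgt\pp$. So $D_I(f)_\pp$ is homotopy equivalent to a free complex of length at most $\hgt\pp=\operatorname{depth}C_\pp$. Its higher homology is non-zero of finite length, which contradicts the acyclicity lemma.
\end{proof}

\begin{lemma}\label{lem:regular}
The ring $R_\sigma$ is regular at its graded maximal ideal if and only if the $f_i$, $i\in\sigma$, are independent in $\mm/\mm^2$.
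\end{lemma}

\begin{proof}
Its dimension is $m$. Since all $p_i\geq2$, its cotangent space is the direct sum of $k^\sigma$ and $\mm/(\mm^2+(f_i\mid i\in\sigma))$.
\end{proof}

\begin{proposition}\label{prop:res}
Let $\Delta$ be admissible.
\begin{enumerate}
\item The left derived functors of $\Phi$ are $L_j\Phi=H_j\Psi$. For $j>0$ they vanish on $\CM^\LL R$ and on $\mmod\ulP$.
\item For each Cohen--Macaulay module $E$ there is an exact sequence
\[
0\to\Psi_{n+1}E\to\dots\to\Psi_1E\to\Theta E\to0
\]
with all $\Psi_jE$, $j\geq1$, in $\add\Ff$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $H_j\Psi$ form a homological $\delta$-functor with $H_0\Psi=\Phi$. By Lemma~\ref{lem:free} they vanish on projectives for $j>0$, so they are the derived functors. A Cohen--Macaulay module $E$ is an $(n+1)$-th syzygy of some module $E'$ by (F1). Hence $L_j\Phi E=H_{j+n+1}\Psi E'=0$ for $j>0$. For $M\in\mmod\ulP$ we have $\Psi_jM=0$ for $j>0$. This proves (1) and the exactness in (2).

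For $\sigma\in\Delta$ the $R_\sigma$-module $E|_\sigma$ is Cohen--Macaulay, hence free by Lemma~\ref{lem:regular}. Its generators have fading degrees, so $E^\sigma\in\add\Ff$.
\end{proof}

For the rest of this section $\Delta$ is admissible. Let $J$ be a minimal non-face. Then $\Delta|_J$ is the boundary of a simplex and has homology in degree $|J|-2$ over every field. By (A2) the ideal $(f_J)=(f_j\mid j\in J)$ has height $|J|$. So $f_J$ is a regular sequence in $C$, and $x_J=(x_j)_{j\in J}$ is a regular sequence on each Cohen--Macaulay module.

Let $K_J(M)$ be the part of the Koszul complex of $x_J$ on $M$ in the degrees $a$ with $J\subseteq\supp a$. It is the direct sum, over such $a\in\BB$, of the complexes
\[
\cdots\longrightarrow\bigoplus_{i<j\text{ in }J}M\langle a-\vx_i-\vx_j\rangle\longrightarrow\bigoplus_{j\in J}M\langle a-\vx_j\rangle\longrightarrow M\langle a\rangle.
\]
The functor $K_J$ is exact. The homology of $K_J(M)$ is a direct summand of the full Koszul homology as a module over $R/(x_J)=R_{[n]\setminus J}/(f_J)$. This ring is finite and free over $C/(f_J)$.

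\begin{definition}\label{def:monic}
A $\ulP$-module $M$ is \emph{monic} if, for each minimal non-face $J$, the complex $K_J(M)$ is acyclic and $H_0K_J(M)$ is Cohen--Macaulay over $C/(f_J)$.
\end{definition}

The second condition is void if $|J|=m$. The long exact homology sequence and the depth lemma show that monic modules are closed under extensions and kernels of epimorphisms.

\begin{lemma}\label{lem:monic}
For each Cohen--Macaulay module $E$ the module $\Phi E$ is monic. A monic module of finite projective dimension in $\mmod\ulP$ is projective.
\end{lemma}

\begin{proof}
The Koszul complex of $x_J$ on $E$ resolves the Cohen--Macaulay $R/(x_J)$-module $E/(x_J)E$. For $E=R(-b)$ this module lives in degrees $a$ with $a_j=b_j$ for all $j\in J$. Hence
\begin{equation}\label{eq:koszul}
H_0K_J(R(-b))=\begin{cases}(R/(x_J))(-b)&\text{if }J\subseteq\supp b,\\0&\text{otherwise.}\end{cases}
\end{equation}
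In particular $K_J$ sends fading line bundles to exact complexes. By Proposition~\ref{prop:res}(2) the complex $K_J(\Theta E)$ is exact. So $K_J(E)\to K_J(\Phi E)$ is a quasi-isomorphism, and $\Phi E$ is monic.

Syzygies of monic modules in $\mmod\ulP$ are therefore monic. For the second claim it suffices to consider a monic module $Y$ with a minimal projective resolution $0\to\Phi P_1\to\Phi P_0\to Y\to0$. Here $P_0,P_1$ are sums of persistent line bundles, and the first map is induced by a matrix of non-units of $R$. By~\eqref{eq:koszul},
\[
0\to H_0K_J(P_1)\to H_0K_J(P_0)\to H_0K_J(Y)\to0
\]
is a minimal free resolution of a Cohen--Macaulay $R/(x_J)$-module. Thus $H_0K_J(P_1)=0$ for every $J$. The support of a persistent degree contains some minimal non-face, so~\eqref{eq:koszul} forces $P_1=0$.
\end{proof}

\section{Proofs}\label{sect:proofs}

In the first two subsections $\Delta$ is admissible. By Proposition~\ref{prop:res}(1) the functor $\Phi$ is then exact on $\CM^\LL R$.

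\subsection*{Fullness and the kernel of $\Phi$}

\begin{proposition}\label{prop:full}
The functor $\Phi$ induces a full embedding of $\CM^\LL R/[\Ff]$ into $\Gproj\ulP$.
\end{proposition}

\begin{proof}
Let $E,E'$ be Cohen--Macaulay. By Proposition~\ref{prop:res}(2), both $\Theta E'$ and the kernel of $\Psi_1E'\to\Theta E'$ have finite projective dimension over $R$. Applying (F2) to each of them, we obtain an exact sequence
\[
\Hom(E,\Psi_1E')\to\Hom(E,E')\to\Hom(E,\Phi E')\to0.
\]
The last term is $\Hom(\Phi E,\Phi E')$. Since $\Psi_1E'\in\add\Ff$ and $\Phi\Ff=0$, the functor is full with kernel $[\Ff]$.

By (F1), $E$ is a module of cycles in an exact complex $P_\bullet$ of free modules with Cohen--Macaulay cycles. Then $\Phi P_\bullet$ is an exact complex of projective $\ulP$-modules. For a free module $Q$, the complex $\Psi Q$ is a finite free resolution of $\Phi Q$ over $R$. Hence $\Hom(\Phi P_\bullet,\Phi Q)=\Hom(P_\bullet,\Phi Q)$ is exact by (F2), and $\Phi E$ is Gorenstein projective.
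\end{proof}

\subsection*{Lifting exact sequences and density}

\begin{lemma}\label{lem:lift}
Let $0\to M\to\Phi E\to\Phi E''\to0$ be exact, with $E,E''$ Cohen--Macaulay. Up to isomorphism this is the image under $\Phi$ of a short exact sequence in $\CM^\LL R$.
\end{lemma}

\begin{proof}
Write the epimorphism as $\Phi v$ with $v\colon E\to E''$. Then $v(E)+\Theta E''=E''$, so $E\oplus\Psi_1E''\to E''$ is surjective. Its kernel is Cohen--Macaulay. Now apply the exact functor $\Phi$, which annihilates $\Psi_1E''$.
\end{proof}

\begin{proposition}\label{prop:dense}
A $\ulP$-module $M$ is Gorenstein projective if and only if it is monic, and if and only if $M\cong\Phi E$ for some Cohen--Macaulay module $E$.
\end{proposition}

\begin{proof}
We know that each $\Phi E$ has the first two properties. Conversely, choose $0\to M\to Y\to E''\to0$ as in (F3). By Proposition~\ref{prop:res}(1) we get an exact sequence
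\begin{equation}\label{eq:hull}
0\to M\to\Phi Y\to\Phi E''\to0,
\end{equation}
and $L_j\Phi Y=0$ for $j>0$. So $\Phi$ turns a finite free resolution of $Y$ into a finite projective resolution of $\Phi Y$.

If $M$ is monic or Gorenstein projective, then the extension $\Phi Y$ has the same property. In either case $\Phi Y$ is projective, in the first case by Lemma~\ref{lem:monic}. Thus $\Phi Y\cong\Phi P$ with $P$ free, and Lemma~\ref{lem:lift} applies to~\eqref{eq:hull}.
\end{proof}

\subsection*{Admissibility is necessary}

\begin{proposition}\label{prop:nec}
Condition \textup{(2)} of Theorem~\textup{A} implies \textup{(A1)} and \textup{(A2)}.
\end{proposition}

\begin{proof}
Suppose that (A1) fails for $\sigma$. By Lemma~\ref{lem:regular} the $m$-th syzygy $N$ of $k$ over $R_\sigma$ is Cohen--Macaulay but not free. Then $E=R\otimes_{R_\sigma}N$ is Cohen--Macaulay, and it is not free because $E|_\sigma=N$. It is generated in fading degrees, so there is a surjection $F\to E$ with $F\in\add\Ff$. By (2) this map is an epimorphism in the factor category, where $F=0$. Hence $E\in\add\Ff$, a contradiction.

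We turn to (A2). The functor $E\mapsto(\Phi E)_a$ is represented by $R(-a)$ on the factor category. So by (2) it is left exact on $\CM^\LL R$, and hence exact. By (F1) it follows that $L_j\Phi=0$ for $j>m$.

Let $I$ and $\pp$ be as in (A2). Put $a=\sum_{i\in I}\vx_i$, and write $\fa$ for $\fa_I(x)$ in any of the rings below. By~\eqref{eq:component} we have $(\Phi M)_a=(M/\fa M)_a$ for all $M$. Taking for $M$ all shifts of $k$, we obtain
\[
\Tor_j^{R_I}(R_I/\fa,k)=\Tor_j^R(R/\fa,k)=0\quad\text{for }j>m.
\]
So $R_I/\fa$ has finite projective dimension over $R_I$. The ring $R'=R_I\otimes_CC_\pp$ is local of dimension $\hgt\pp$, with residue field $\kappa=\kappa(\pp)$. Therefore $\Tor_j^{R'}(R'/\fa,\kappa)=0$ for $j>\hgt\pp$.

Let $A=C_\pp[x_i\mid i\in I]$ and $\kappa[x]=A/\pp A$ be the polynomial rings, and put $B=R'/\pp R'=\kappa[x]/(x_i^{p_i}\mid i\in I)$. Consider the natural maps
\[
\Tor_j^A(A/\fa,\kappa)\to\Tor_j^{\kappa[x]}(\kappa[x]/\fa,\kappa)\to\Tor_j^B(B/\fa,\kappa).
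\]
The first is bijective, as $A/\fa$ is free over $C_\pp$. The second is bijective in multidegree $(1,\dots,1)$, where the two bar complexes coincide because all $p_i\geq2$. Since $A\to B$ factors through $R'$, the composite is zero for $j>\hgt\pp$. For $I\notin\Delta$, formula~\eqref{eq:hochster} now gives (A2). For $I\in\Delta$ the complex $\Delta|_I$ is a simplex, and there is nothing to prove.
\end{proof}

\subsection*{Proof of Theorem A and Corollary B}

Propositions~\ref{prop:full} and~\ref{prop:dense} give $(1)\Rightarrow(3)$. A short exact sequence is a kernel-cokernel pair in any full subcategory containing its terms, so $(3)\Rightarrow(2)$. Proposition~\ref{prop:nec} is $(2)\Rightarrow(1)$.

By Lemma~\ref{lem:lift}, the equivalence matches the sequences in (2), up to isomorphism, with the short exact sequences of $\Gproj\ulP$. This transports the Frobenius structure. As $\Phi$ is exact and matches $\add\Ll$ with the projective $\ulP$-modules, the induced equivalence of stable categories is a triangle equivalence. This proves Theorem~A.

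In the setting of Corollary~B, condition (A1) says $\dim\Delta\leq d$. For $|I|\leq d+1$ the ideal $(f_i\mid i\in I)$ has height $|I|$, and (A2) holds because a complex on $I$ has no reduced homology in degrees $\geq|I|-1$. For larger $I$ only $\pp=\mm$ occurs, and (A2) says $\tilde H_d(\Delta|_I;k)=0$. The first claim follows, since these groups embed in $\tilde H_d(\Delta;k)$.

Now let $\Delta$ contain all sets with at most $d$ elements. For a prime $\pp\neq\mm$ the set $\{i\mid f_i\in\pp\}$ is a face, so $\fa_I(f)\not\subseteq\pp$ for all $I$. By the proof of Lemma~\ref{lem:free}, each $(\Phi R(-b))\langle a\rangle$ has the form $C/\fa_I(f)$ and is thus finite dimensional. The required algebra is the $\ZZ$-graded endomorphism algebra of $\bigoplus_{b\in\BB}\Phi R(-b)$.

By Proposition~\ref{prop:res}(1), $\Phi$ turns a free $R$-resolution of a $\ulP$-module into a projective resolution. Hence $m$-th syzygies are Gorenstein projective, and projectives have injective dimension at most $m$. Injectives have finite projective dimension, since~\eqref{eq:hull} splits for injective $M$.\qed

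\subsection*{Proof of Theorem C}

The complex $\Delta|_I$, $I\neq\emptyset$, has reduced homology only in degree $0$, and only if $|I|\geq2$. So the hypotheses say that $\Delta$ is admissible. The minimal non-faces are the pairs. Hence a $\ulP$-module $M$ is monic precisely if the sequences
\begin{equation}\label{eq:square}
0\to M\langle a-\vx_i-\vx_j\rangle\to M\langle a-\vx_i\rangle\oplus M\langle a-\vx_j\rangle\to M\langle a\rangle
\end{equation}
are exact for all $a\in\BB$ and distinct $i,j\in\supp a$, that is, if the corresponding squares are cartesian. It remains to identify such modules with the objects of $\Nn$.

Given an object of $\Nn$, put $M\langle a\rangle=\bigcap_iU_i^{a_i}$. Let $x_i$ act on it by inclusion if $a_i<p_i-1$, and by multiplication with $f_i$ if $a_i=p_i-1$. By~\eqref{eq:flags} this is an $R$-module vanishing in fading degrees. It is clearly monic.

Conversely, let $M$ be monic. We show by induction on $\sum_ja_j$ that $x_i\colon M\langle a-\vx_i\rangle\to M\langle a\rangle$ is injective for $i\in\supp a$. If $\supp a=\{i\}$, the source is zero. Otherwise choose another $j\in\supp a$. By~\eqref{eq:square} the kernel does not change when $a$ is replaced by $a-\vx_j$, so it vanishes.

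We may thus regard all $M\langle a\rangle$ as submodules of $V=M\langle\sum(p_i-1)\vx_i\rangle$. Let $U_i^l$ be the one with $a_i=l$ and all other coordinates maximal. If two coordinates $a_i,a_j$ are not maximal, then $M\langle a\rangle=M\langle a+\vx_i\rangle\cap M\langle a+\vx_j\rangle$ by~\eqref{eq:square}. Descending induction gives $M\langle a\rangle=\bigcap_iU_i^{a_i}$.

The relation $x_i^{p_i}=f_i$ shows that $x_i$ acts as $f_i$ when $a_i=p_i-1$; in particular $f_iV\subseteq U_i^0$. Further $\bigcap_{j\neq i}U_j^0=M\langle(p_i-1)\vx_i\rangle=0$. So the products $\prod_{j\neq i}f_j$ annihilate $V$. They have no common factor, hence $V$ has finite length. The two constructions are functorial and mutually inverse.

For the last assertion take $C=k[z,u]$ with $\deg z=1$ and $\deg u=r$. Then $R$ is the coordinate ring of $\XX$, with $x_{n+1}=z$ and $G=\ZZ\vx_{n+1}$, and $\CM^\LL R=\vect\XX$ by~\cite{GL,HIMO}.\qed

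\section{Applications}\label{sect:appl}

\subsection*{Examples}

For weight type $(2,2,2,2)$, Theorem~C yields graded $k[z,u]$-modules $V$ of finite length with three submodules $U_i\supseteq(u-\lambda_iz^2)V$, any two of which intersect in zero.

For the Brieskorn--Pham singularity $x_1^{p_1}+\dots+x_n^{p_n}+z^r$ with $n\geq2$, take $C=k[u_1,\dots,u_n,z]/(\sum u_i+z^r)$ and $f_i=u_i$. The boundary of the simplex is admissible. The $\ulP$-modules are the commutative grids of size $(p_1-1)\times\dots\times(p_n-1)$ of graded $k[z]/(z^r)$-modules. A grid, bordered from below by zeros, is monic precisely if the total complex of each unit $n$-cube is acyclic.

In higher dimension the characteristic matters. For six lines in general position in the plane, the six-vertex triangulation of the real projective plane is admissible if and only if $\operatorname{char}k\neq2$.

\subsection*{Degeneration to the graded case}

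The rest of the paper proves Theorem~D. By~\cite{Hu} we can write $\Lambda=O/(\pi^r)$, where $O$ is a complete discrete valuation ring with uniformizer $\pi$. Put
\[
C=O[[u]],\qquad R=C[x,y]/(x^p-u,\ y^q-u+\pi^r).
\]
The grading group of $R$ is $\bL=\ZZ/p\times\ZZ/q$. From now on $\LL$ denotes the grading group of $S=k[x,y,z]/(x^p-y^q-z^r)$, so that $\bL=\LL/\ZZ\vx_3$. We put $\XX=\XX(p,q,r)$ and $\vc=r\vx_3$. Theorem~C gives
\begin{equation}\label{eq:two}
\CM^{\bL}R/[\Ff]\simeq\Ss_{p,q}(\Lambda),\qquad\vect\XX/[\Ff]\simeq\tilde\Ss_{p,q}(r).
\end{equation}
Both $\CM^{\bL}R$ and $\vect\XX$ are Krull--Schmidt categories. We connect $R$ and $S$ by the Rees rings
\[
\tilde C=C[t,z,w]/(t^{pq}z-\pi,\ t^{pqr}w-u),\qquad
\tilde R=\tilde C[x,y]/(x^p-w,\ y^q-w+z^r).
\]
The two relations of $\tilde C$ and the element $t$ form a regular sequence. Moreover $\tilde C/(t)=k[z,w]$ and $\tilde C[t^{-1}]=C[t^{\pm1}]$. Hence $\tilde C$ is a regular domain, and $\nn=(t,z,w)$ is a maximal ideal of height three.

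Give $t,z,w,x,y$ the degrees $-1,pq,pqr,qr,pr$. Then $\tilde R$ is graded by $\bL\times\ZZ$, with $\tilde R/(t)=S$ and $\tilde R/(t-1)=R$. All homogeneous non-units of $\tilde C$ lie in $\nn$, so Nakayama's lemma holds for graded modules. We write $(j)$ for the shift by $(0,j)$.

The degrees embed $\LL$ in $\bL\times\ZZ$, with $\vx_3=(0,pq)$ and with coset representatives $(0,i)$, $0\leq i<pq$. Let $\Hh$ be the category of $(\bL\times\ZZ)$-graded $S$-modules modulo those of finite length. It is the product of the $pq$ copies $(\coh\XX)(i)$ of $\coh\XX$. We use the following facts from~\cite{GL}; see~\cite{HIMO} for arbitrary base fields.
\begin{itemize}
\item The category $\Hh$ is hereditary, and $\Ext^1(E,E')$ is dual to $\Hom(E',E(\vom))$. The $\ZZ$-component of $\vom=\vc-\vx_1-\vx_2-\vx_3$ is $e=-pqr\chi$.
\item The functor $\Gamma_*$ of graded global sections identifies vector bundles with Cohen--Macaulay modules.
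\item The bundle $\bigoplus_{0\leq a\leq\vc}\Oo(a)$ is a tilting object of $\coh\XX$.
\end{itemize}

We normalize the slope so that $\Oo(h,j)$ has slope $j$. The \emph{slopes} of a bundle are those of its Harder--Narasimhan factors. We have $\Hom(E,E')=0$ if all slopes of $E$ exceed all slopes of $E'$. The slopes of an extension lie in the interval spanned by the slopes of its end terms. Let $\Vv\subset\Hh$ be the category of bundles with all slopes in $[0,1)$.

A \emph{lattice} is a graded $\tilde R$-module $X$ which is reflexive over $\tilde C$. Then $X^\circ=X/(t-1)X$ is reflexive, hence free, over $C$, so $X^\circ\in\CM^{\bL}R$. Further $X/tX$ is torsion free over $k[z,w]$, so it defines a bundle $\overline X\in\Hh$. We call $X$ \emph{normal} if $\overline X\in\Vv$. The next two statements adapt~\cite{La,CS}.

\begin{lemma}\label{lem:langton}
Let $X$ be a lattice such that all slopes of $\overline X$ are less than $1$. There is a normal sublattice $X'$ with $X'^\circ=X^\circ$ which contains the image of every morphism from a normal lattice to $X$.
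\end{lemma}

\begin{proof}
If $X$ is not normal, let $0\to K\to\overline X\to Q\to0$ exhibit the last Harder--Narasimhan factor $Q$. It has negative slope. Put $X_1=\ker(X\to\Gamma_*Q)$, so that $tX\subseteq X_1$. The only associated prime of $X/X_1$ over $\tilde C$ is $(t)$, hence $X_1$ is reflexive. A morphism $Y\to X$ with $Y$ normal has image in $X_1$, because $\Hom(\overline Y,Q)=0$.

The chain $tX_1\subseteq tX\subseteq X_1$ gives an exact sequence $0\to Q(1)\to\overline{X_1}\to K\to0$. So the slopes of $\overline{X_1}$ are still less than $1$, while the least slope has increased. The rank is unchanged and bounds the denominators of the slopes. Hence finitely many such steps lead to a normal lattice.
\end{proof}

\begin{proposition}\label{prop:normal}
The functor $X\mapsto X^\circ$ is an equivalence from the category of normal lattices to $\CM^{\bL}R$.
\end{proposition}

\begin{proof}
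Given $M\in\CM^{\bL}R$, choose finitely many homogeneous generators of $M$, and take the reflexive hull of the $\tilde R$-submodule of $M[t^{\pm1}]$ that they generate. This is a lattice $X$ with $X^\circ=M$. Lemma~\ref{lem:langton} applies to $X(-j)$ for large $j$, so the functor is dense.

Let $X,Y$ be normal. A morphism $X^\circ\to Y^\circ$ is the same as a graded morphism $g\colon X[t^{-1}]\to Y[t^{-1}]$. Choose $j\geq0$ minimal with $t^jg(X)\subseteq Y$. If $j>0$, then $t^jg$ induces a non-zero morphism $\overline X\to\overline Y(-j)$, which the slopes forbid. Thus $g(X)\subseteq Y$.
\end{proof}

We obtain an additive functor $\gr\colon\CM^{\bL}R\to\Vv$, which sends $X^\circ$ to $\overline X$ for normal $X$.

To see that it is dense, let $E\in\Hh$ be a bundle. Let $T$ be the sum of all $\Oo(a+N\vc)(i)$ with $0\leq a\leq\vc$ and $0\leq i<pq$. This is a tilting object of $\Hh$. We take $N$ so large that $\Ext^1(E,T(j))=0$ for all $j\geq0$. For a tilting object $T'$ in a hereditary category, each object $E'$ with $\Ext^1(T',E')=0$ has a resolution of length at most one by $\add T'$. Applying this to the dual bundles of $T$ and $E$, we get an exact sequence
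\begin{equation}\label{eq:cores}
0\to E\to T^0\xrightarrow{\ \varphi\ }T^1\to0,\qquad T^0,T^1\in\add T.
\end{equation}

\begin{lemma}\label{lem:objects}
Let $\tilde\varphi$ be any homogeneous matrix over $\tilde R$ that reduces to $\varphi$ modulo $t$. Then $X=\ker\tilde\varphi$ is a lattice with $\overline X=E$.
\end{lemma}

\begin{proof}
The kernel of a map of free modules is reflexive. For $Z=\operatorname{coker}\tilde\varphi$ the module $Z/tZ$ has finite length. So has the kernel of $t$ on $Z$, since its support lies in that of $Z/tZ$. Up to shift this kernel is the cokernel of the inclusion $X/tX\to\Gamma_*E$.
\end{proof}

\begin{lemma}\label{lem:morphisms}
Let $X,Y$ be lattices with $\Ext^1(\overline X,\overline Y(j))=0$ for all $j\geq1$. Then each morphism $\overline X\to\overline Y$ lifts to a morphism $X\to Y$.
\end{lemma}

\begin{proof}
In this proof, $\Hom$ and $\Ext$ with a ring as subscript include all degrees. The module $W=\Hom_{\tilde R}(X,Y)$ is a lattice, being the kernel of a map between sums of shifts of $Y$. Put $Z=\Ext^1_{\tilde R}(X,Y)$. Then $Z/tZ$ embeds in $\Ext^1_S(X/tX,Y/tY)$, which has finite length because $\overline X$ is locally free. So the kernel of $t$ on $Z$ has finite length. Up to shift it is the cokernel of the inclusion $W/tW\to\Hom_S(X/tX,Y/tY)$. Thus $\overline W=\mathcal{H}om(\overline X,\overline Y)$.

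The module $W_\nn$ is reflexive over a regular local ring of dimension three. It has depth at least two and is free on the punctured spectrum. Hence $H^1_\nn(W)=0$, and $H^2_\nn(W)$ has finite length by local duality. In degree $(0,j)$, multiplication by $t$ gives an exact sequence
\[
0\to H^1_\nn(W/tW)_j\to H^2_\nn(W)_{j+1}\to H^2_\nn(W)_j\to H^2_\nn(W/tW)_j.
\]
The last term is $\Ext^1(\overline X,\overline Y(j))$. By descending induction, $H^2_\nn(W)_j=0$ for $j\geq1$. Therefore $H^1_\nn(W/tW)_0=0$, and this group is the cokernel of $W_0\to\Hom(\overline X,\overline Y)$.
\end{proof}

\subsection*{Non-negative Euler characteristic}

Assume $\chi\geq0$, that is, $e\leq0$. We prove Theorem~D(1).

\underline{Step 1: the bijection.} For $E,E'\in\Vv$ and $j\geq1$ we have $\Hom(E'(j),E(\vom))=0$, hence $\Ext^1(E,E'(j))=0$. By Lemmas~\ref{lem:objects} and~\ref{lem:morphisms} the functor $\gr$ is dense and full. An endomorphism of a lattice $X$ which induces the identity on $\overline X$ also induces the identity on $X/tX$, so it is invertible by Nakayama's lemma. Thus $\gr$ reflects isomorphisms, and it induces a bijection on isomorphism classes of indecomposables.

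By Serre duality all Harder--Narasimhan filtrations split, so indecomposable bundles are semistable. The indecomposables of $\Vv$ are therefore the $E(-i)$, where $0\leq i<pq$ and $E\in\vect\XX$ is indecomposable with slope in $[i,i+1)$. These $E$ represent the $\ZZ\vx_3$-orbits of indecomposable bundles. Since $\gr R(h)=\Oo(h,0)$, the fading line bundles on the two sides correspond. Now~\eqref{eq:two} gives the bijection, which sends $\Phi X^\circ$ to $\Phi\overline X$.

\underline{Step 2: lengths.} Let $X$ be normal. A non-zero section $\Oo(-h,-j)\to\overline X$ has $j\geq0$, so it lifts to $X$ by Lemma~\ref{lem:morphisms}. Hence $X/tX=\Gamma_*\overline X$ is Cohen--Macaulay.

The definitions of $\Phi$ and $\Psi$ make sense over $\tilde R$, where the support of a degree is that of its $\bL$-component. The functor $\Psi$ is again exact, and $\Phi$ commutes with reduction modulo $t$ and modulo $t-1$. By Proposition~\ref{prop:res} for $S$ we have $H_1\Psi(X/tX)=0$. So $t$ is injective on $\Phi X$. Also $w$ and $z^r$ annihilate $\Phi X$, since multiplication by $x^p$ or by $y^q$ passes through a fading degree.

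Let $N$ be a $\ZZ$-graded $\tilde C/(w,z^r)$-module on which $t$ is injective. Then $N_j=0$ for large $j$, and $N/tN$ has finite length. The images of the $N_j$ thus form a finite filtration of $N/(t-1)N$ with factors $(N/tN)_j$, and
\begin{equation}\label{eq:length}
\len N/(t-1)N=\dim_kN/tN.
\end{equation}
Applied to the $\bL$-components of $\Phi X$, this shows that the bijection preserves the lengths of all members of the flags.

For normal $X,Y$, take $N=\bigoplus_j\Hom(\Phi X,\Phi Y(j))$. Then $N/(t-1)N=\Hom(\Phi X^\circ,\Phi Y^\circ)$, and $N/tN$ embeds in $\bigoplus_j\Hom(\Phi\overline X,\Phi\overline Y(j))$. This embedding is surjective. Indeed $\Phi$ is full on bundles, and a morphism $\overline X\to\overline Y(j)$ is zero for $j<0$ and lifts for $j\geq0$. So~\eqref{eq:length} gives the formula for the length of $\Hom(V,V')$.

\underline{Step 3: types.} Consider the objects $P$ with underlying module $\Lambda/(\pi^s)$, $1\leq s\leq r$, in which each member of either flag is zero or the whole module. The object $\gr P$ is indecomposable with the same lengths. It is therefore $k[z]/(z^s)$ with flags of the same shape.

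Let $U=U_i^l$ be a member of a flag of $V$. If $l\geq1$, then $\Hom(P,V)=\Hom_\Lambda(\Lambda/(\pi^s),U)$ for a suitable shape of $P$. If $U$ is not the last member, then $\Hom(V,P)=\Hom_\Lambda(V/U,\Lambda/(\pi^s))$ for another shape. As $s$ varies, the lengths of these modules determine the types of $U$ and $V/U$. By Step~2 they are preserved.\qed

\medskip
Now let $\Lambda=k[\pi]/(\pi^r)$ and $O=k[[\pi]]$, with $\chi$ arbitrary. Then $S$ is a graded subring of $\tilde R$. Each bundle $E\in\Hh$ gives a lattice $E^\sharp=\tilde R\otimes_S\Gamma_*E$ with $\overline{E^\sharp}=E$. The module $\hat E=(E^\sharp)^\circ$ is the completion of $\Gamma_*E$. Under~\eqref{eq:two}, completion corresponds to forgetting the grading.

For $E\in\Vv$ we have $\gr\hat E=E$. If $\chi\geq0$, Step~1 then shows that each Cohen--Macaulay $R$-module is a completion. This proves one half of Theorem~D(2).

\subsection*{Negative Euler characteristic}

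We keep $O=k[[\pi]]$ and assume $e>0$. We construct an object that admits no grading.

\underline{Step 1: a lattice whose sections do not lift.} Put $E=\bigoplus_{h\in\bL}\Oo(h,0)$. Its summands are pairwise $\Hom$-orthogonal line bundles of slope zero. For each summand $L$, the bundle $L(\vom)$ is a summand of $E(e)$, and $\Ext^1(L,L(\vom))\neq0$. Hence there is $\xi\in\Ext^1(E,E(e))$ with non-zero restriction to every summand.

Choose~\eqref{eq:cores} for $E$, and let $\partial\in\Ext^1(T^1(e),E(e))$ be the class of the shifted sequence. The space $\Ext^1(T,T(e))$ is dual to a sum of spaces $S_{a-b-l\vx_3+\vom}$ with $0\leq a,b\leq\vc$ and $l\geq0$. These vanish, since $\vc+\vom\not\geq0$. As $\Ext^1(E,T^0(e))=0$, the class $\xi$ is the pullback of $\partial$ along a morphism $E\to T^1(e)$. As $\Ext^1(T^1,T^1(e))=0$, this morphism extends to some $\psi\colon T^0\to T^1(e)$.

By Lemma~\ref{lem:objects}, $X=\ker(\varphi+t^e\psi)$ is a normal lattice with $\overline X=E$. We claim that
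\begin{equation}\label{eq:nosection}
X_{(h,0)}\subseteq tX\quad\text{for all }h\in\bL.
\end{equation}
Let $s\in X_{(h,0)}$. Using $\tilde R/(t^{e+1})=S[t]/(t^{e+1})$, write $s\equiv s_0+ts_1+\dots+t^es_e$ with $s_i\in\Gamma_*T^0$. Then $\varphi s_0=0$ and $\varphi s_e+\psi s_0=0$. So $s_0$ is a morphism $\Oo(-h,0)\to E$, that is, a scalar multiple of the inclusion of a summand. Moreover $\xi s_0=\partial\psi s_0=-\partial\varphi s_e=0$. Thus $s_0=0$, which proves~\eqref{eq:nosection}.

\underline{Step 2: $X^\circ$ is not a completion.} Suppose $X^\circ\cong\hat F$ for a bundle $F\in\Hh$. After a shift by some $(j)$, the greatest slope of $F$ lies in $[0,1)$. Let $A\subseteq F$ be the first step of the Harder--Narasimhan filtration, so that $A^\sharp$ is normal.

By Lemma~\ref{lem:langton}, the map $A^\sharp\to F^\sharp$ factors through a normal lattice $X'$ with $X'^\circ=\hat F$. By Proposition~\ref{prop:normal} we have $X'\cong X$. Reducing modulo $t$, we see that the inclusion $A\to F$ factors through $E$. So $A$ embeds in $E$ and has slope zero. In the abelian category of semistable bundles of slope zero, line bundles are simple and $E$ is semisimple. Hence $A$ is a non-empty sum of line bundles $\Oo(h,0)$. A basis element of the free module $A^\sharp$ then maps to an element of $X$ of $\ZZ$-degree zero outside $tX$. This contradicts~\eqref{eq:nosection}.

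\underline{Step 3: $\Phi X^\circ$ admits no grading.} Otherwise $\Phi X^\circ\cong\Phi\hat F$ for a bundle $F$ without fading summands. The module $\hat F$ has no fading summand either, since a surjection $\hat F\to R(h)$ has a surjective homogeneous component $\Gamma_*F\to S(h,j)$. The module $X^\circ$ has no free summand, by Proposition~\ref{prop:normal} and~\eqref{eq:nosection}. The two modules are isomorphic modulo $[\Ff]$, so the Krull--Schmidt theorem gives $X^\circ\cong\hat F$. This contradicts Step~2 and completes the proof of Theorem~D.\qed

\end{document}
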